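\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Sharp global well-posedness for the derivative nonlinear Schr\"odinger equation in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $q\in[1,\infty]$ other than the Sobolev exponent $q=2$, we determine the values of $s$ for which the derivative NLS is well-posed in the modulation space $M^s_{2,q}(\R)$. If $s\ge\frac12$ and $(s,q)\ne(\frac12,\infty)$, it is globally well-posed for data of any size, with bounds uniform in time. In all other cases there is norm inflation at every Schwartz datum. This makes the local theorem of Guo, Ren and Wang global, extends it to the optimal range, and proves their conjecture of ill-posedness in $M^{1/2}_{2,\infty}$. We also show that the periodic solutions of Deng, Nahmod and Yue are global when their mass is below $4\pi$.
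\end{abstract}

\section{Introduction}

We study
\begin{equation}\label{DNLS}
iu_t+u_{xx}+i(|u|^2u)_x=0,\qquad u(0)=\phi .
\end{equation}
Any other nonzero real coupling constant reduces to this one by multiplying $u$ by a constant and possibly reflecting $x$. Let $I_n=[n-\frac12,n+\frac12)$ and $\jb x=(1+x^2)^{1/2}$, and use the unitary Fourier transform. The modulation space $M^s_{2,q}$ has norm
\[
\|u\|_{M^s_{2,q}}=\big\|\jb n^s\|\hat u\|_{L^2(I_n)}\big\|_{\ell^q(\Z)} .
\]
Thus $M^s_{2,2}=H^s$. We write $\mathcal M^s_{2,q}$ for the closure of the Schwartz class $\Sch$ in $M^s_{2,q}$. It is the whole space if $q<\infty$. For $q=\infty$, even the linear flow fails to be continuous in time on the whole space.

\subsection{Previous results}

Takaoka \cite{Tak} proved local well-posedness in $H^{1/2}$, and Gr\"unrock \cite{Gr} in almost critical Fourier--Lebesgue spaces. Guo, Ren and Wang \cite{GRW} proved \emph{local} well-posedness in $M^{1/2}_{2,q}$ for $2\le q<\infty$, and conjectured ill-posedness in $M^{1/2}_{2,\infty}$. Adams \cite{Ad} developed the local theory for the whole hierarchy. For \eqref{DNLS} his range is $s\ge\frac12$, $2\le q<\infty$.

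In Sobolev spaces, Bahouri and Perelman \cite{BP} proved large-data global well-posedness in $H^{1/2}$. Uniform $H^s$ bounds are in \cite{KNV,HKV,BLP}, and small-mass Besov bounds are in \cite{KS}. Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV} proved global well-posedness in $H^s$ for all $s\ge0$. Our proofs on the line use two results from this theory.

\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{HKNV} Schwartz data give unique global Schwartz solutions. The solution map extends to a jointly continuous map $(t,\phi)\mapsto\Phi_t\phi$ from $\R\times L^2$ to $L^2$.
\item[(B)] \cite[Theorem 1.2]{HKV} If $Q\subset\Sch$ is bounded and equicontinuous in $L^2$, then so is $\{\Phi_t\phi:\phi\in Q,\ t\in\R\}$. Here equicontinuity means that $\sup_{\phi\in Q}\|\hat\phi\|_{L^2(|\xi|>L)}\to0$ as $L\to\infty$.
\end{itemize}

By (A), a datum in $M^{1/2}_{2,q}$ with $q<\infty$ has a global solution in $L^2$. The results above do not say whether this solution stays in the modulation space when $q\neq2$.

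For $0\le s<\frac12$, the known obstructions concern smoothness or uniform continuity of the solution map \cite{Tak,BL,GRW}. These do not rule out well-posedness, as the case $q=2$ shows. Wang and Zine \cite{WZ} proved norm inflation for the gauged equation in $H^s$ with $s<0$.

\subsection{New results}

As in \cite{HKNV}, well-posedness means that the Schwartz flow has a continuous extension, which is then unique.

\begin{thm}[Global well-posedness]\label{T1}
\leavevmode
\begin{itemize}
\item[(i)] Let $1\le p<\infty$, $p\le q\le\infty$, $s\ge\frac12$ and $R>0$. If $\|\phi\|_{M^{1/2}_{2,p}}\le R$, then
\begin{equation}\label{main}
\sup_{t\in\R}\|\Phi_t\phi\|_{M^s_{2,q}}\le C(s,p,R)\,\|\phi\|_{M^s_{2,q}} .
\end{equation}
\item[(ii)] Let $s\ge\frac12$, $1\le q\le\infty$ and $(s,q)\ne(\frac12,\infty)$. Then $\Phi$ restricts to a jointly continuous map $\R\times\mathcal M^s_{2,q}\to\mathcal M^s_{2,q}$. Orbits of bounded subsets of $M^s_{2,q}$ are bounded in $M^s_{2,q}$, uniformly in time.
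\end{itemize}
\end{thm}

\begin{thm}[Norm inflation]\label{T2}
Suppose that $s<\frac12$ and $q\in[1,\infty]\setminus\{2\}$, or that $(s,q)=(\frac12,\infty)$.
\begin{itemize}
\item[(i)] For every $\psi\in\Sch$ and $\eps>0$ there are $\phi\in\Sch$ and $t\in(0,\eps)$ with
\[
\|\phi-\psi\|_{M^s_{2,q}}<\eps,\qquad \|\Phi_t\phi\|_{M^s_{2,q}}>\eps^{-1}.
\]
If $s>0$, we may also require $\|\phi-\psi\|_{L^2}<\eps$.
\item[(ii)] If $s>0$, then for all $\phi$ in a dense $G_\delta$ subset of $L^2\cap\mathcal M^s_{2,q}$,
\[
\sup_{0\le t\le T}\|\Phi_t\phi\|_{M^s_{2,q}}=\infty\qquad\text{for every }T>0 .
\]
\end{itemize}
\end{thm}

Hence, \emph{for $q\ne2$, equation \eqref{DNLS} is locally well-posed in $\mathcal M^s_{2,q}$ if and only if $s\ge\frac12$ and $(s,q)\ne(\frac12,\infty)$, and it is then globally well-posed.} In particular, well-posedness for $0\le s<\frac12$ holds only when $q=2$, although many of the other spaces are subcritical for scaling. The last case of Theorem~\ref{T2} is the conjecture of \cite{GRW}.

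The method also works on $\mathbb T=\R/2\pi\Z$, in the spaces with norm $\|u\|_{\mathcal FL^{s,q}}=\|\jb n^s\hat u(n)\|_{\ell^q}$. Deng, Nahmod and Yue \cite{DNY} proved local well-posedness there for $s\ge\frac12$, $2\le q<\infty$, and raised the global question. Global well-posedness on $\mathbb T$ is known in $H^{1/6}$ for mass below $4\pi$ \cite{KNV}, and in $H^1$ for all masses \cite{BP2}. Note that $\mathcal FL^{1/2,q}\not\subset H^{1/6}$ when $q\ge6$.

\begin{thm}\label{T3}
Let $s\ge\frac12$ and $2\le q<\infty$. If $\phi\in\mathcal FL^{s,q}(\mathbb T)$ and $\int_{\mathbb T}|\phi|^2dx<4\pi$, then the solution of \cite{DNY} is global and bounded in $\mathcal FL^{s,q}$, uniformly in time.
\end{thm}

We do not remove the mass restriction on the circle.

\subsection{Method and credit}

Our conserved quantities come from the Riccati form of the Kaup--Newell Lax pair \cite{KN}. Combining several spectral parameters is an idea of Killip, Vi\c san and Zhang \cite{KVZ}. Translating the parameter to control modulation norms is due to Oh and Wang \cite{OW}, for cubic NLS. Haque, Killip, Vi\c san and Zhang \cite{HKVZ} treated NLS and mKdV for $0\le s<\frac32-\frac1q$, and we follow them in transferring well-posedness through uniform frequency tails. Rescaling an equicontinuous set is taken from \cite{HKNV}.

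For \eqref{DNLS} there is no Galilean symmetry, and each successive term in the series for the conserved quantity carries another power of the frequency. We expand this series over trees. A contour deformation moves the spectral parameter to the frequency of one edge, and the tree then factors at that edge. A single kernel estimate (Lemma~\ref{kernel}) controls the factors for all $s\ge\frac12$ and all $q$. The resulting bound is analogous to weighted estimates for spectral gaps \cite{DM}.

For $s<\frac12$, Theorem~\ref{T2} uses the small-dispersion method of Christ, Colliander and Tao \cite{CCT}. At the endpoint we use the phase shift of a fast wave crossing a small bump.

\section{Estimates on trees}\label{S2}

In Sections~\ref{S2} and~\ref{S3} we fix $1\le p<\infty$ and $\sigma\ge1$. Constants depend only on $p$ and $\sigma$. A \emph{$\sigma$-weight} is a function $w:\Z\to(0,\infty)$ such that
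\[
1\le \frac{w(k)}{w(n)}\le\Big(\frac{\jb k}{\jb n}\Big)^\sigma\qquad\text{whenever }|k|\ge|n| .
\]
For a function $G$ of the frequency and a function $u$ of $x$, put
\[
|G|_{w,q}=\big\|w(n)\jb n^{1/2}\|G\|_{L^2(I_n)}\big\|_{\ell^q},\qquad
\|u\|_{w,q}=|\hat u|_{w,q},
\]
\[
\|u\|_Y=\big\|\jb n^{1/2}\|\hat u\|_{L^1(I_n)}\big\|_{\ell^p}.
\]
Because $Y$ uses $L^1(I_n)$, this norm can be small when the mass is large.

We define \emph{branches} recursively. Each branch has a root edge $e_0$ with one free end.
\begin{itemize}
\item The branch of order $0$ consists of $e_0$ and one vertex attached to it.
\item A branch $\T$ of order $\ell\ge1$ is formed from an ordered pair of branches $\T',\T''$ whose orders sum to $\ell-1$. Their root edges and $e_0$ are joined at a new vertex, and one of these three edges is \emph{marked} at that vertex.
\end{itemize}
A branch of order $\ell$ has $2\ell+1$ edges and $2\ell+1$ vertices. There are at most $12^\ell$ such branches.

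Given real numbers $\eta_e$ on the edges, define numbers $\xi_v$ on the vertices as follows. If $v$ meets only the edge $e$, then $\xi_v=\eta_e$. If $v$ meets $e,e',e''$ and $e$ is marked at $v$, then
\begin{equation}\label{vertex}
\xi_v=\eta_{e'}+\eta_{e''}-\eta_e .
\end{equation}
By induction, the linear map $(\eta_e)\mapsto(\xi_v)$ is a bijection of $\Z^{2\ell+1}$, so it preserves Lebesgue measure. Also by induction,
\begin{equation}\label{signs}
\eta_{e_0}=\sum_v\epsilon_v\xi_v
\end{equation}
for some signs $\epsilon_v=\pm1$ depending only on $\T$. We denote integer edge values by $k=(k_e)$ and the corresponding vertex values by $j_v$.

\begin{lem}\label{kernel}
For a branch $\T$ of order $\ell$ and $n\in\Z$, let
\[
K_{\T,n}(k)=\jb n^{\ell+\frac12}\prod_e\jb{k_e-n}^{-1}\prod_v\jb{j_v}^{-1/2}.
\]
For $1<r\le\infty$ we have $\|K_{\T,n}\|_{\ell^r(\Z^{2\ell+1})}\le C_r^{\ell+1}$, uniformly in $\T$ and $n$.
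\end{lem}

\begin{proof}
We may assume $r<\infty$. Put $Z=\jb n$ and $\omega(j)=\jb j^{-r/2}$. Since $r>1$, we have $\omega\in\ell^2$.

Define sequences $W_\T$ and $P_\T(k)=\jb{k-n}^{-r}W_\T(k)$ on $\Z$ recursively. In order $0$ let $W_\T=\omega$. Otherwise let
\begin{equation}\label{rec}
W_\T(k)=Z^r\sum_{k',k''}\omega(j)P_{\T'}(k')P_{\T''}(k''),
\end{equation}
where $j$ is $k'+k''-k$, $k+k''-k'$ or $k+k'-k''$, according to the marking. Then
\[
\|K_{\T,n}\|_{\ell^r}^r=Z^{r/2}\|P_\T\|_{\ell^1}.
\]
Let $\mathcal N=\{k\in\Z:|k-n|\le Z/10\}$ and
\[
[W]=\|W\|_{\ell^2}+Z^{r/2}\|W\|_{\ell^\infty(\mathcal N)} .
\]
The sequence $\jb{k-n}^{-r}$ is summable. On $\mathcal N^c$ it has supremum $O(Z^{-r})$ and $\ell^2$ norm $O(Z^{1/2-r})$, which is $O(Z^{-r/2})$. Hence
\begin{equation}\label{P}
\|P_\T\|_{\ell^1}\lesssim Z^{-r/2}[W_\T],\qquad
\|P_\T\|_{\ell^2(\mathcal N^c)}\lesssim Z^{-r}[W_\T].
\end{equation}

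We claim that $[W_\T]\lesssim\Pi:=[W_{\T'}][W_{\T''}]$. First, Young's inequality and \eqref{P} give
\[
\|W_\T\|_{\ell^2}\le Z^r\|\omega\|_{\ell^2}\|P_{\T'}\|_{\ell^1}\|P_{\T''}\|_{\ell^1}\lesssim\Pi .
\]
Next let $k\in\mathcal N$. By Cauchy--Schwarz in $k'$, the terms of \eqref{rec} with $k'\notin\mathcal N$ contribute at most
\[
Z^r\|\omega\|_{\ell^2}\|P_{\T'}\|_{\ell^2(\mathcal N^c)}\|P_{\T''}\|_{\ell^1}\lesssim Z^{-r/2}\Pi .
\]
The terms with $k''\notin\mathcal N$ are symmetric. If $k,k',k''\in\mathcal N$, then $|j-n|\le3Z/10$ for each marking, so $\omega(j)\lesssim Z^{-r/2}$. These terms contribute at most
\[
CZ^{r/2}\|P_{\T'}\|_{\ell^1}\|P_{\T''}\|_{\ell^1}\lesssim Z^{-r/2}\Pi .
\]
This proves the claim. Since $[\omega]\lesssim1$, induction gives $[W_\T]\le C^{2\ell+1}$. The first bound in \eqref{P} finishes the proof.
\end{proof}

For $u\in\Sch$ and a branch $\T$ of order $\ell$, define
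\[
B_\T(\eta)=\jb\eta^\ell\int_{\R^{2\ell}}\prod_{e\ne e_0}\jb{\eta_e-\eta}^{-1}\prod_v|\hat u(\xi_v)|\prod_{e\ne e_0}d\eta_e,
\qquad\text{where }\eta_{e_0}=\eta .
\]
In order $0$ this means $B_\T=|\hat u|$.

\begin{lem}\label{multi}
Let $\T$ have order $\ell$.
\begin{itemize}
\item[(a)] For $n\in\Z$ and functions $u_v\in Y$,
\[
\jb n^\ell\int_{\R^{2\ell+1}}\prod_e\jb{\eta_e-n}^{-1}\prod_v|\hat u_v(\xi_v)|\prod_e d\eta_e\le C^{\ell+1}\prod_v\|u_v\|_Y .
\]
\item[(b)] For every $\sigma$-weight $w$ and $p\le q\le\infty$,
\[
|B_\T|_{w,q}\le C^{\ell+1}\|u\|_Y^{2\ell}\|u\|_{w,q}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Split the domain into the cubes $\{\eta_e\in I_{k_e}\text{ for all }e\}$. On such a cube, $\xi_v\in I_{j_v}^*$, where $I_j^*=I_{j-1}\cup I_j\cup I_{j+1}$.

(a) Changing variables to $(\xi_v)$ on each cube bounds the left side by
\[
C^{\ell+1}\sum_kK_{\T,n}(k)\prod_v\jb{j_v}^{1/2}\|\hat u_v\|_{L^1(I^*_{j_v})}.
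\]
Now use H\"older's inequality, Lemma~\ref{kernel} with $r=p'$, and the bijectivity of $k\mapsto(j_v)$.

(b) Put
\[
\alpha(j)=\jb j^{1/2}\|\hat u\|_{L^1(I_j^*)},\qquad
\beta(j)=w(j)\jb j^{1/2}\|\hat u\|_{L^2(I_j^*)} .
\]
Then $\|\alpha\|_{\ell^p}\lesssim\|u\|_Y$ and $\|\beta\|_{\ell^q}\lesssim\|u\|_{w,q}$.

Consider a cube with $k_{e_0}=n$, and choose a vertex $v_*$ maximizing $|j_v|$. By \eqref{signs}, $|n|\le(2\ell+1)|j_{v_*}|$, so $w(n)\le(2\ell+1)^\sigma w(j_{v_*})$. For fixed $\eta\in I_n$, the integral of $\prod_v|\hat u(\xi_v)|$ over the other variables in this cube is at most the convolution of the functions $(|\hat u|1_{I^*_{j_v}})(\epsilon_v\,\cdot)$, evaluated at $\eta$. Estimate this convolution in $L^2$, placing the factor at $v_*$ in $L^2$ and the others in $L^1$. This gives
\begin{align*}
w(n)\jb n^{1/2}\|B_\T\|_{L^2(I_n)}
&\le C^{\ell+1}\sum_{v_*}\ \sum_{k:\,k_{e_0}=n}K_{\T,n}(k)\,\beta(j_{v_*})\prod_{v\ne v_*}\alpha(j_v)\\
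&\le C^{\ell+1}\sum_{v_*}\Big(\sum_{\sum_v\epsilon_vj_v=n}\beta(j_{v_*})^p\prod_{v\ne v_*}\alpha(j_v)^p\Big)^{1/p},
\end{align*}
where the second line again uses H\"older's inequality and Lemma~\ref{kernel}. The inner sum is a convolution, and $\ell^{q/p}*\ell^1\subset\ell^{q/p}$ because $q\ge p$. So each of the $2\ell+1$ summands has $\ell^q_n$ norm at most $\|\beta\|_{\ell^q}\|\alpha\|_{\ell^p}^{2\ell}$.
\end{proof}

\section{Conservation laws localized in frequency}\label{S3}

Fix an integer $m>\sigma+\frac32$. For $n\in\Z$ let $\mathcal P_n=\{n\pm i,\dots,n\pm mi\}$. For $z\in\mathcal P_n$ and real $\eta$,
\begin{equation}\label{z}
|\eta-z|\ge\jb{\eta-n},\qquad |z|\le m\jb n .
\end{equation}
Let $D=-i\partial_x$. For $u\in\Sch$ define
\[
\rho_0=(D-z)^{-1}u,\qquad
\rho_\ell=\frac z2(D-z)^{-1}\sum_{\ell'+\ell''=\ell-1}\bar u\,\rho_{\ell'}\rho_{\ell''}.
\]
Taking Fourier transforms and iterating gives
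\begin{equation}\label{expand}
\hat\rho_\ell(\eta_{e_0})=\Big(\frac z{4\pi}\Big)^\ell\sum_\T\int\prod_e(\eta_e-z)^{-1}\prod_v\hat u^\#(\xi_v)\prod_{e\ne e_0}d\eta_e .
\end{equation}
The sum runs over those branches of order $\ell$ in which the marked edge at each trivalent vertex is the one leading to the root. The factor $\hat u^\#$ is $\overline{\hat u}$ at trivalent vertices and $\hat u$ at the others.

By \eqref{z} and Lemma~\ref{multi}(a), $\rho_\ell$ is the diagonal of a real-multilinear map $Y^{2\ell+1}\to C_0(\R)$ of norm at most $C^{\ell+1}$. Hence there is $\delta_0>0$, independent of $n$, such that $\rho=\sum_\ell\rho_\ell$ is a real-analytic $C_0$-valued function of $u$ on the ball $\|u\|_Y<\delta_0$. It solves the Riccati equation
\begin{equation}\label{ric}
(D-z)\rho=u+\tfrac z2\bar u\rho^2 .
\end{equation}
Set $A(z;u)=\int\bar u\rho\,dx$. The following conservation law is a form of the classical one, and we include its proof.

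\begin{lem}\label{cons}
If $u$ is a Schwartz solution of \eqref{DNLS} with $\|u(t)\|_Y<\delta_0$ on a time interval, then $A(z;u(t))$ is constant on that interval.
\end{lem}

\begin{proof}
Define polynomials $f(X)=f_0+f_1X+f_2X^2$ and $g(X)=g_0+g_1X+g_2X^2$ by
\begin{gather*}
f_0=iu,\qquad f_1=iz,\qquad f_2=\tfrac{iz}2\bar u,\\
g_0=-u_x-i(|u|^2+z)u,\qquad g_1=-iz(|u|^2+z),\qquad
g_2=\tfrac z2\big(\bar u_x-i(|u|^2+z)\bar u\big).
\end{gather*}
Using \eqref{DNLS}, we compute
\begin{align*}
\partial_tf_0-\partial_xg_0&=izu_x=g_1f_0-f_1g_0,\\
\partial_xg_1&=-iz(|u|^2)_x=2f_2g_0-2g_2f_0,\\
\partial_tf_2-\partial_xg_2&=\tfrac i2z^2\bar u_x=g_2f_1-f_2g_1 .
\end{align*}
These identities say that, as polynomials in $X$,
\begin{equation}\label{zc}
f_t-g_x+f_Xg-g_Xf=0 .
\end{equation}
Equation \eqref{ric} reads $\rho_x=f(\rho)$. Thus $\rho$ and $\rho_x$ are both $C^1$ in time with values in $C_0$. By \eqref{zc}, the bounded function $E=\rho_t-g(\rho)$ satisfies
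\begin{equation}\label{E}
E_x=f_X(\rho)E=iz(1+\bar u\rho)E .
\end{equation}
Since $\operatorname{Im}z\ne0$ and $\bar u\rho\in L^1$, the only bounded solution is $E=0$.

Now differentiate \eqref{zc} in $X$ and put $X=\rho$. As $\rho_x=f(\rho)$ and $\rho_t=g(\rho)$, we obtain $\partial_t[f_X(\rho)]=\partial_x[g_X(\rho)]$, that is,
\[
iz\,\partial_t(\bar u\rho)=\partial_x\big(-iz|u|^2+2g_2\rho\big).
\]
Integrating in $x$ proves the lemma.
\end{proof}

\begin{prop}\label{small}
There are $\delta>0$ and $C_*\ge1$, depending only on $p$ and $\sigma$, with the following property. Let $u$ be a Schwartz solution with $\|u(t)\|_Y\le\delta$ on an interval containing $0$. Then on that interval
\[
\|u(t)\|_{w,q}\le C_*\|u(0)\|_{w,q}
\]
for every $\sigma$-weight $w$ and every $q\in[p,\infty]$.
\end{prop}

\begin{proof}
Take $\delta<\delta_0$, and expand in partial fractions:
\[
h_n(\zeta):=\prod_{y=1}^m\frac1{(\zeta-n)^2+y^2}=\sum_{z\in\mathcal P_n}\frac{c_z}{\zeta-z}.
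\]
By Lemma~\ref{cons}, the quantity $\mathcal I_n(u)=\sum_{z\in\mathcal P_n}c_zA(z;u)$ is conserved.

Insert \eqref{expand} into $A=\sum_\ell\int\overline{\hat u}\,\hat\rho_\ell$, and represent the extra factor $\overline{\hat u}$ by a vertex at the free end of $e_0$. The term $\ell=0$ of $\mathcal I_n$ is $\int h_nF^2$, where $F=|\hat u|$. For each $\ell\ge1$ there are at most $4^\ell$ trees, and each contributes at most
\begin{equation}\label{term}
\int_{\R^{2\ell+1}}|\mu|\prod_vF(\xi_v)\prod_ed\eta_e,\qquad
\mu=\sum_{z\in\mathcal P_n}c_zz^\ell\prod_e(\eta_e-z)^{-1}.
\end{equation}

\emph{Step 1: the multiplier.} We claim that for $\ell\ge1$,
\begin{equation}\label{mu}
|\mu|\le C^\ell\sum_eh_n(\eta_e)\jb{\eta_e}^\ell\prod_{e'\ne e}\jb{\eta_{e'}-\eta_e}^{-1}.
\end{equation}
The rational function
\[
\Psi(\zeta)=h_n(\zeta)\zeta^\ell\prod_e(\eta_e-\zeta)^{-1}
\]
is $O(|\zeta|^{-2})$ at infinity, and its residues on $\mathcal P_n$ sum to $\mu$. Its other poles lie in $\Omega=\bigcup_e\{|\zeta-\eta_e|<\frac12\}$, whose closure does not meet $\mathcal P_n$. Therefore
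\[
\mu=-\frac1{2\pi i}\int_{\partial\Omega}\Psi(\zeta)\,d\zeta .
\]
The part of $\partial\Omega$ on the circle about $\eta_e$ has length at most $\pi$. On it we have $|h_n(\zeta)|\le4^mh_n(\eta_e)$ and $|\zeta|\lesssim\jb{\eta_e}$. For every edge $e'$ we also have
\[
|\zeta-\eta_{e'}|\ge\max\big(\tfrac12,|\eta_{e'}-\eta_e|-\tfrac12\big)\gtrsim\jb{\eta_{e'}-\eta_e}.
\]
This proves \eqref{mu}.

\emph{Step 2: cutting the tree.} Each edge $e$ is the root edge of two branches $\T',\T''$, one on each side, whose orders sum to $\ell$. Insert the summand $e$ of \eqref{mu} into \eqref{term}. For fixed $\eta_e$ the remaining integral factors, and the result is $\int h_nB_{\T'}B_{\T''}$.

Let $B_\ell$ be the sum of $B_\T$ over all branches of order $\ell$, so that $B_0=F$. There are at most $(2\ell+1)4^\ell$ choices of tree and edge. So for a suitable constant $C_1$, and with $B=\sum_{\ell\ge1}C_1^\ell B_\ell$,
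\begin{equation}\label{compare}
\begin{aligned}
\Big|\mathcal I_n(u)-\int h_nF^2\Big|
&\le\sum_{\ell'+\ell''\ge1}C_1^{\ell'+\ell''}\int h_nB_{\ell'}B_{\ell''}\\
&=\int h_n(2FB+B^2)\le\frac12\int h_nF^2+3\int h_nB^2 .
\end{aligned}
\end{equation}
If $\delta$ is small, Lemma~\ref{multi}(b) gives
\begin{equation}\label{B}
|B|_{w,q}\le\sum_{\ell\ge1}(12C_1)^\ell C^{\ell+1}\delta^{2\ell}\|u\|_{w,q}\lesssim\delta^2\|u\|_{w,q}.
\end{equation}

\emph{Step 3: summation.} Put $\Lambda_n(G)=(\int h_n|G|^2)^{1/2}$. Then
\[
\|G\|_{L^2(I_n)}\lesssim\Lambda_n(G)\lesssim\sum_k\jb{n-k}^{-m}\|G\|_{L^2(I_k)} .
\]
Also $w(n)\jb n^{1/2}\lesssim\jb{n-k}^{\sigma+1/2}w(k)\jb k^{1/2}$. Since $m>\sigma+\frac32$, Young's inequality yields
\begin{equation}\label{equiv}
\big\|w(n)\jb n^{1/2}\Lambda_n(G)\big\|_{\ell^q}\sim|G|_{w,q}.
\end{equation}
Conservation of $\mathcal I_n$ and \eqref{compare} give
\[
\Lambda_n(F(t))^2\le3\Lambda_n(F(0))^2+6\Lambda_n(B(0))^2+6\Lambda_n(B(t))^2 .
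\]
Taking square roots and using \eqref{B} and \eqref{equiv}, we obtain
\[
\|u(t)\|_{w,q}\le C\|u(0)\|_{w,q}+C\delta^2\|u(t)\|_{w,q}.
\]
These norms are finite because $u(t)\in\Sch$. For small $\delta$ the last term can be absorbed.
\end{proof}

\section{Large data: proof of Theorem~\ref{T1}}\label{S4}

For $J\ge1$ let $w_J(n)=\min(1,\jb n/J)$. This is a $\sigma$-weight for every $\sigma\ge1$.

\begin{prop}\label{large}
Let $1\le p<\infty$, $\sigma\ge1$ and $R>0$. Every Schwartz solution with $\|u(0)\|_{M^{1/2}_{2,p}}\le R$ satisfies
\begin{equation}\label{wbound}
\sup_{t\in\R}\|u(t)\|_{w,q}\le C(p,\sigma,R)\|u(0)\|_{w,q}
\end{equation}
for every $\sigma$-weight $w$ and every $q\in[p,\infty]$.
\end{prop}

\begin{proof}
Let $\gamma=\min(\frac12,\frac1p)$. H\"older's inequality gives $M^{1/2}_{2,p}\subset H^{\gamma/2}$, so these data form a bounded equicontinuous set in $L^2$. Mass conservation and (B) give
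\[
\|u(t)\|_{L^2}\lesssim R,\qquad \|\hat u(t)\|_{L^2(|\xi|>L)}\le\eps(L)\qquad(t\in\R).
\]
Here $\eps(L)\to0$ as $L\to\infty$, and the function $\eps$ depends only on $p$ and $R$.

For an odd positive integer $\lambda$, consider the solution $u^\lambda(t,x)=\lambda^{-1/2}u(\lambda^{-2}t,\lambda^{-1}x)$. It satisfies
\begin{equation}\label{blocks}
\|\widehat{u^\lambda}(\lambda^2t)\|_{L^2(I_n)}^2=\sum_{|k-\lambda n|<\lambda/2}\|\hat u(t)\|_{L^2(I_k)}^2 .
\end{equation}
The sum has $\lambda$ terms, and for $n\ne0$ they have $\jb k\sim\lambda\jb n$. Apply H\"older's inequality to these blocks, and use $w_J(0)=1/J$ for the block $n=0$. This gives
\begin{equation}\label{init}
\|u^\lambda(0)\|_{w_J,p}\le C(J^{-1}+\lambda^{-\gamma})R .
\end{equation}

Next, split the frequency axis at $|\xi|=\lambda^{-1/2}$. By Cauchy--Schwarz,
\[
\|\widehat{u^\lambda}(t)\|_{L^1(I_n)}\le C\lambda^{-1/4}R+\eps(\sqrt\lambda)
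\]
for all $n$ and $t$. We use this for $|n|<J$. For $|n|\ge J$ we bound the $L^1(I_n)$ norm by the $L^2(I_n)$ norm. Thus
\begin{equation}\label{Ybound}
\|u^\lambda(t)\|_Y\le\|u^\lambda(t)\|_{w_J,p}+C_J\big(\lambda^{-1/4}R+\eps(\sqrt\lambda)\big).
\end{equation}

Choose first $J$ and then $\lambda$ so large that the right side of \eqref{init} is at most $\delta/(4C_*)$ and the last term of \eqref{Ybound} is at most $\delta/4$. These choices depend only on $p,\sigma,R$. Then $\|u^\lambda(0)\|_Y\le\delta/2$. On any interval containing $0$ on which $\|u^\lambda(t)\|_Y\le\delta$, Proposition~\ref{small} with the weight $w_J$ and \eqref{Ybound} improve this bound to $\delta/2$. By continuity, $\|u^\lambda(t)\|_Y\le\delta/2$ for all $t\in\R$.

Proposition~\ref{small} therefore applies to $u^\lambda$ on all of $\R$, for every $w$ and $q$. By \eqref{blocks}, the norms $\|u^\lambda(\lambda^2t)\|_{w,q}$ and $\|u(t)\|_{w,q}$ are comparable, with constants depending only on $\lambda$ and $\sigma$. This proves \eqref{wbound}.
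\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\|\phi\|_{M^{1/2}_{2,p}}\le R$. Approximate $\hat\phi$ on finitely many intervals $I_n$ by test functions supported in their interiors. This produces $\phi_k\in\Sch$ with $\phi_k\to\phi$ in $L^2$ and $\|\hat\phi_k\|_{L^2(I_n)}\le\|\hat\phi\|_{L^2(I_n)}$ for all $n$. By (A) and Fatou's lemma, \eqref{wbound} holds for $u(t)=\Phi_t\phi$. Taking $w(n)=\jb n^{s-1/2}$ and $\sigma=s+\frac12$ proves (i).

For (ii), take $p=q$ if $q<\infty$. If $q=\infty$, take a finite $p\ge1$ with $p(s-\frac12)>1$. In both cases $M^s_{2,q}\subset M^{1/2}_{2,p}\subset L^2$, so (i) gives the uniform bounds.

Let $Q\subset\mathcal M^s_{2,q}$ be compact. With $w$ and $\sigma$ as above, $ww_J$ is also a $\sigma$-weight. Hence, for $\phi\in Q$,
\begin{equation}\label{tail}
\sup_{t\in\R}\big\|\jb n^s\|\widehat{\Phi_t\phi}\|_{L^2(I_n)}\big\|_{\ell^q(|n|\ge J)}\le C_Q\|\phi\|_{ww_J,q},
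\end{equation}
with $C_Q$ independent of $J$. The norms $\|\cdot\|_{ww_J,q}$ are dominated by the $M^s_{2,q}$ norm, and they tend to $0$ on each Schwartz function as $J\to\infty$. They therefore tend to $0$ uniformly on $Q$. In particular, $\Phi_t\phi\in\mathcal M^s_{2,q}$.

Finally, let $(t_k,\phi_k)\to(t,\phi)$ in $\R\times\mathcal M^s_{2,q}$, and take $Q=\{\phi_k\}\cup\{\phi\}$. By \eqref{tail}, the blocks $|n|\ge J$ of $\Phi_{t_k}\phi_k-\Phi_t\phi$ have uniformly small total norm when $J$ is large. The finitely many remaining blocks tend to $0$ by (A). This proves joint continuity.
\end{proof}

\section{Norm inflation: proof of Theorem~\ref{T2}}

\subsection{Energy estimates}

For real $\nu,\kappa_1,\kappa_2$ with $|\kappa_1|,|\kappa_2|\le1$, write
\[
\mathcal E(U)=U_t-i\nu U_{xx}+i\kappa_1|U|^2U+\kappa_2(|U|^2U)_x .
\]
Equation \eqref{DNLS} is $\mathcal E(u)=0$ with $(\nu,\kappa_1,\kappa_2)=(1,0,1)$.

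\begin{lem}\label{stab}
Let $U,V\in C^1([0,T];\Sch)$ with $\mathcal E(U)=0$, and put $H=U-V$.
\begin{itemize}
\item[(a)] Suppose $H(0)=0$ and $\|V\|_{L^\infty H^3}\le K$. If $\|\mathcal E(V)\|_{L^1H^2}$ is small enough in terms of $K$ and $T$, then
\[
\|H\|_{L^\infty H^2}\le C(K,T)\|\mathcal E(V)\|_{L^1H^2}.
\]
\item[(b)] If $\kappa_1=0$, then
\[
\frac d{dt}\|H\|_2^2\lesssim(\|U\|_\infty+\|V\|_\infty)(\|U_x\|_\infty+\|V_x\|_\infty)\|H\|_2^2+\|\mathcal E(V)\|_2\|H\|_2 .
\]
\end{itemize}
The constants do not depend on $\nu,\kappa_1,\kappa_2$.
\end{lem}

\begin{proof}
The dispersive term is skew-adjoint and drops out of the energy identities. We have
\begin{equation}\label{diff}
(|U|^2U-|V|^2V)_x=2|U|^2H_x+U^2\bar H_x+2(|U|^2-|V|^2)V_x+(U^2-V^2)\bar V_x .
\end{equation}
For every $G\in\Sch$, integration by parts gives
\begin{equation}\label{ibp}
\operatorname{Re}\int\bar G\,(2|U|^2G_x+U^2\bar G_x)=-\int(|U|^2)_x|G|^2-\frac12\operatorname{Re}\int(U^2)_x\bar G^2 .
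\end{equation}
Taking $G=H$ proves (b).

For (a), work on an interval where $\|H\|_{H^2}\le1$, and differentiate the equation for $H$ up to twice. The terms in which all derivatives fall on $H_x$ or $\bar H_x$ in \eqref{diff} are handled by \eqref{ibp} with $G=\partial_x^jH$, $j\le2$. Every other nonlinear term has $L^2$ norm at most $C_K\|H\|_{H^2}$, since $H^2$ is an algebra contained in $W^{1,\infty}$. Thus
\[
\frac d{dt}\|H\|_{H^2}^2\le C_K\|H\|_{H^2}^2+2\|\mathcal E(V)\|_{H^2}\|H\|_{H^2}.
\]
Gronwall's inequality and a continuity argument give (a).
\end{proof}

We first prove Theorem~\ref{T2}(i) for $\psi=0$.

\subsection{The case $s<\frac12$, $q\ne2$}

Let $\varphi(x)=e^{-x^2/2}$ and $\varphi_\tau=\varphi e^{-i\tau\varphi^2}$. The function $(\varphi^2)''$ has only two zeros. On a compact interval avoiding them, van der Corput's lemma shows that the contribution to $\hat\varphi_\tau(\xi)$ is $O(|\tau|^{-1/2})$, uniformly in $\xi$. Three such intervals carry all but an arbitrarily small part of $\|\varphi\|_{L^1}$. Hence $\|\hat\varphi_\tau\|_\infty\to0$ as $|\tau|\to\infty$.

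So the sequence $\|\hat\varphi_\tau\|_{L^2(I_n)}$ has constant $\ell^2$ norm and tends to $0$ in $\ell^\infty$. By interpolation, as $|\tau|\to\infty$,
\[
\|\varphi_\tau\|_{M^0_{2,q}}\to\infty\quad\text{if }q<2,\qquad
\|\varphi_\tau\|_{M^0_{2,q}}\to0\quad\text{if }q>2 .
\]
If $q<2$, put $V(\tau)=c\varphi_{c^2\tau}$, choosing first $c>0$ small and then $T$ large. If $q>2$, put $V(\tau)=c\varphi_{c^2(\tau-T)}$, choosing first $c$ large and then $T$ large. In both cases $V_\tau+i|V|^2V=0$, and we can arrange that
\begin{equation}\label{ode}
\|V(0)\|_{M^0_{2,q}}<\eps,\qquad\|V(T)\|_{M^0_{2,q}}>\eps^{-1}.
\end{equation}

For a large integer $N$, let $u_N$ solve \eqref{DNLS} with datum $N^{-s}e^{iNx}V(0)$. Define $U_N$ by
\[
u_N(t,x)=N^{-s}e^{i(Nx-N^2t)}U_N(N^{1-2s}t,\,x-2Nt).
\]
Substitution shows that $\mathcal E(U_N)=0$ with $(\nu,\kappa_1,\kappa_2)=(N^{2s-1},1,N^{-1})$. For these parameters $\mathcal E(V)=O(N^{2s-1}+N^{-1})$ in $L^1([0,T];H^2)$. By Lemma~\ref{stab}(a), $U_N(T)\to V(T)$ in $L^2$.

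The times $t_N=TN^{2s-1}$ tend to $0$. Moreover,
\[
\|u_N(t)\|_{M^s_{2,q}}=\big\|N^{-s}\jb{N+n}^s\|\hat U_N(N^{1-2s}t)\|_{L^2(I_n)}\big\|_{\ell^q_n}.
\]
The factor $N^{-s}\jb{N+n}^s$ tends to $1$ for each $n$, and it is $O(\jb n^{|s|})$ uniformly in $N$. The rapid decay of $\hat V(0)$ and Fatou's lemma give
\[
\|u_N(0)\|_{M^s_{2,q}}\to\|V(0)\|_{M^0_{2,q}},\qquad
\liminf_{N\to\infty}\|u_N(t_N)\|_{M^s_{2,q}}\ge\|V(T)\|_{M^0_{2,q}} .
\]
Together with \eqref{ode}, this proves norm inflation. If $s>0$, then also $\|u_N(0)\|_2\to0$.

\subsection{The case $(s,q)=(\frac12,\infty)$}

For $f\in\Sch$ let $\|f\|_*=\sup_\xi|\xi|^{1/2}|\hat f(\xi)|$. As $\lambda\to\infty$,
\[
\|\lambda^{1/2}f(\lambda\,\cdot)\|^2_{M^{1/2}_{2,\infty}}
=\sup_n\frac{\jb n}\lambda\int_{I_n}|\hat f(\xi/\lambda)|^2d\xi\longrightarrow\|f\|_*^2 .
\]
The scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves \eqref{DNLS} and the $L^2$ norm, and it shortens time. So it suffices to find a Schwartz solution and some $t>0$ with
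\begin{equation}\label{goal}
\|u(0)\|_*+\|u(0)\|_2<\eps,\qquad\|u(t)\|_*>\eps^{-1}.
\end{equation}

\emph{The transport problem.} Fix $b\in\Sch$ with $\|b\|_*+\|b\|_2<\eps/2$ and $0<M:=\|b\|_2^2<2\pi$. Let $\Theta(x)=\int_{-\infty}^x|b|^2$. The solution of
\begin{equation}\label{transport}
a_\tau+2a_x+2i|b|^2a=0,\qquad a(0)=a_0\in\Sch,
\end{equation}
is given by $a(\tau,x+2\tau)=e^{i\Theta(x)-i\Theta(x+2\tau)}a_0(x)$. Consequently
\begin{equation}\label{limit}
\lim_{\tau\to\infty}|\hat a(\tau,0)|=(2\pi)^{-1/2}\Big|\int e^{i\Theta}a_0\,dx\Big| .
\end{equation}

Choose a nonzero $\chi$ with $\hat\chi\in C_c^\infty((1,2))$ and $0\le\hat\chi\le1$. Then
\[
\int_\R\chi\,dx=0,\qquad
\int_0^\infty\chi\,dx=\frac{i}{\sqrt{2\pi}}\int\frac{\hat\chi(\xi)}{\xi}\,d\xi\ne0 .
\]
The functions $\chi_k(x)=2^{-k}\chi(2^{-k}x)$ have Fourier transforms $\hat\chi(2^k\xi)$, with disjoint supports. By dominated convergence,
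\[
\int e^{i\Theta}\chi_k\,dx\longrightarrow(e^{iM}-1)\int_0^\infty\chi\,dx\ne0\qquad(k\to\infty).
\]
Take $a_0=\frac\eps2\sum_{k=1}^K\chi_k$, with first $K$ and then $T$ large. By \eqref{limit},
\begin{equation}\label{achoice}
\|\hat a_0\|_\infty\le\eps/2,\qquad|\hat a(T,0)|>\eps^{-1}.
\end{equation}
From now on, constants may depend on $b$, $a_0$ and $T$, but not on $N$.

\emph{The approximation.} Let $u_N$ solve \eqref{DNLS} with $u_N(0)=b+N^{-1/2}e^{iNx}a_0$. By \eqref{achoice}, the first inequality in \eqref{goal} holds for large $N$. These data are $O(1)$ in $M^{1/2}_{2,1}$ and $O(N^{1/2})$ in $M^1_{2,1}$. Since $M^0_{2,1}\subset L^\infty$, estimate \eqref{main} with $p=q=1$ gives
\begin{equation}\label{lip}
\|u_N(t)\|_\infty\lesssim1,\qquad\|\partial_xu_N(t)\|_\infty\lesssim N^{1/2}.
\end{equation}

For $0\le t\le T/N$, put $\theta=Nx-N^2t$ and
\[
V_N=b+N^{-1/2}e^{i\theta}a(Nt,x)+\tfrac12N^{-3/2}e^{-i\theta}b^2\,\overline{a(Nt,x)} .
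\]
This function also obeys \eqref{lip}. Uniformly on this time interval,
\begin{align*}
(\partial_t-i\partial_x^2)V_N&=N^{1/2}\big[(a_\tau+2a_x)e^{i\theta}+ib^2\bar ae^{-i\theta}\big]+O_{L^2}(1),\\
(|V_N|^2V_N)_x&=N^{1/2}\big[2i|b|^2ae^{i\theta}-ib^2\bar ae^{-i\theta}\big]+O_{L^2}(1).
\end{align*}
By \eqref{transport}, the sum of these two lines is $O_{L^2}(1)$. Also $\|u_N(0)-V_N(0)\|_2\lesssim N^{-3/2}$. Lemma~\ref{stab}(b) and Gronwall's inequality give
\[
\|(u_N-V_N)(T/N)\|_2\lesssim e^{CN^{-1/2}}(N^{-3/2}+N^{-1})\lesssim N^{-1}.
\]
It follows that $N^{1/2}|\hat u_N(T/N,N+\cdot)|\to|\hat a(T,\cdot)|$ in $L^2(-1,1)$. Since $\hat a(T,\cdot)$ is continuous,
\[
\liminf_{N\to\infty}\|u_N(T/N)\|_*\ge|\hat a(T,0)|>\eps^{-1}.
\]
This proves \eqref{goal}.

\subsection{General data and generic loss of regularity}

Let $\tilde u$ be a Schwartz solution and $t_0\in(0,\eps)$ a time that satisfy Theorem~\ref{T2}(i) for the datum $0$. Given $\psi\in\Sch$, put
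\[
V_y(t)=\Phi_t\psi+\tilde u(t,\cdot-y),\qquad\phi_y=V_y(0).
\]
By translation invariance, $\phi_y-\psi$ has the required smallness.

The error made by $V_y$ in \eqref{DNLS} consists of products containing a factor from each summand. It therefore tends to $0$ in $L^1([0,t_0];H^2)$ as $y\to\infty$. By Lemma~\ref{stab}(a), $\Phi_{t_0}\phi_y-V_y(t_0)\to0$ in $L^2$. Hence $(\Phi_{t_0}\phi_y)(\cdot+y)$ converges weakly in $L^2$ to $\tilde u(t_0)$. The modulation norm is translation invariant and lower semicontinuous under weak $L^2$ convergence. So $\|\Phi_{t_0}\phi_y\|_{M^s_{2,q}}>\eps^{-1}$ for large $y$, which proves (i).

For (ii), note that $\Sch$ is dense in the Banach space $L^2\cap\mathcal M^s_{2,q}$. For each positive integer $k$, consider the subset
\[
\{\phi:\ \|\Phi_t\phi\|_{M^s_{2,q}}\le k\ \text{ for all }0\le t\le1/k\}.
\]
It is closed by (A) and lower semicontinuity, and it has empty interior by (i). Baire's theorem gives (ii).\qed

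\section{The circle: proof of Theorem~\ref{T3}}

We replace (A) and (B) by the following results.
\begin{itemize}
\item[(A$'$)] \cite[Theorem 1.1 and Remark 1.2]{DNY} Let $s\ge\frac12$ and $2\le q<\infty$. For each ball in $\mathcal FL^{s,q}(\mathbb T)$ there is $T>0$ such that the solution map for smooth data extends continuously to that ball, with values in $C([-T,T];\mathcal FL^{s,q})$.
\item[(B$'$)] Smooth periodic solutions of mass below $4\pi$ are global \cite{MO,KNV}. The orbits of an $L^2$-equicontinuous set of smooth data with mass at most $M_0<4\pi$ form an $L^2$-equicontinuous set \cite[Theorem 1.3]{KNV}.
\end{itemize}

The rescaled solution $u^\lambda$ lives on $\R/2\pi\lambda\Z$. There we set
\[
\hat u(\xi)=(2\pi)^{-1/2}\int_0^{2\pi\lambda}e^{-ix\xi}u(x)\,dx,\qquad\xi\in\lambda^{-1}\Z,
\]
and let $d\xi$ be $\lambda^{-1}$ times counting measure. Each $I_n$ then has measure one, and the inversion, Plancherel and product formulas are unchanged. So the proofs of Sections~\ref{S2} and~\ref{S3} apply with constants independent of $\lambda$, except for the deduction of $E=0$ from \eqref{E}.

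For that step, use \eqref{DNLS} to express $E$ through the value of $u$ at one time:
\[
E[u]=d\rho(u)\big[iu_{xx}-(|u|^2u)_x\big]-g(\rho(u)).
\]
Here $d\rho(u)$ is the real differential of $u\mapsto\rho$. For smooth $u$ with $\|u\|_Y<\delta_0$, the function $E[cu]$ is real-analytic in $c\in[0,1]$, and it solves \eqref{E} with $cu$ in place of $u$. For small $c$, the real part of the coefficient in \eqref{E} has a strict constant sign, because $|\operatorname{Im}z|\ge1$. Then the only periodic solution is zero. By analyticity, $E[u]=0$.

The proof of Proposition~\ref{large}, with (B$'$) in place of (B), now bounds smooth solutions in $\mathcal FL^{s,q}$ uniformly in time. The bound depends only on $s$, $q$, $M_0$ and an upper bound for the initial norm.

Approximate $\phi$ by its Fourier partial sums, whose masses do not exceed that of $\phi$. The corresponding solutions stay in one ball of $\mathcal FL^{s,q}$ for all time. Applying (A$'$) on successive intervals of fixed length shows that they converge in $C([-T,T];\mathcal FL^{s,q})$ for every $T$. The limit extends the solution of \cite{DNY} to all times and obeys the same bound.\qed

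\begin{thebibliography}{99}

\bibitem{Ad} J. Adams, \emph{Well-posedness for the dNLS hierarchy}, arXiv:2502.02181.

\bibitem{BLP} H. Bahouri, T. Leslie, G. Perelman, \emph{$H^s$ bounds for the derivative nonlinear Schr\"odinger equation}, Math. Res. Lett. 30 (2023).

\bibitem{BP} H. Bahouri, G. Perelman, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation}, Invent. Math. 229 (2022).

\bibitem{BP2} H. Bahouri, G. Perelman, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation on the circle}, arXiv:2609.10005.

\bibitem{BL} H. Biagioni, F. Linares, \emph{Ill-posedness for the derivative Schr\"odinger and generalized Benjamin--Ono equations}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{CCT} M. Christ, J. Colliander, T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{DNY} Y. Deng, A. Nahmod, H. Yue, \emph{Optimal local well-posedness for the periodic derivative nonlinear Schr\"odinger equation}, Comm. Math. Phys. 384 (2021); arXiv:1905.04352.

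\bibitem{DM} P. Djakov, B. Mityagin, \emph{Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators}, Russian Math. Surveys 61 (2006).

\bibitem{Gr} A. Gr\"unrock, \emph{Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS}, Int. Math. Res. Not. (2005).

\bibitem{GRW} S. Guo, X. Ren, B. Wang, \emph{Local well-posedness for the derivative nonlinear Schr\"odinger equations with $L^2$ subcritical data}, arXiv:1608.03136.

\bibitem{HKVZ} S. Haque, R. Killip, M. Vi\c san, Y. Zhang, \emph{Global well-posedness and equicontinuity for mKdV in modulation spaces}, arXiv:2411.05300.

\bibitem{HKNV} B. Harrop-Griffiths, R. Killip, M. Ntekoume, M. Vi\c san, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$}, J. Eur. Math. Soc.; arXiv:2204.12548.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip, M. Vi\c san, \emph{Large-data equicontinuity for the derivative NLS}, Int. Math. Res. Not. (2023); arXiv:2106.13333.

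\bibitem{KN} D. Kaup, A. Newell, \emph{An exact solution for a derivative nonlinear Schr\"odinger equation}, J. Math. Phys. 19 (1978).

\bibitem{KNV} R. Killip, M. Ntekoume, M. Vi\c san, \emph{On the well-posedness problem for the derivative nonlinear Schr\"odinger equation}, Anal. PDE 16 (2023), 1245--1270.

\bibitem{KVZ} R. Killip, M. Vi\c san, X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018).

\bibitem{KS} F. Klaus, R. Schippa, \emph{A priori estimates for the derivative nonlinear Schr\"odinger equation}, arXiv:2007.13161.

\bibitem{MO} R. Mosincat, T. Oh, \emph{A remark on global well-posedness of the derivative nonlinear Schr\"odinger equation on the circle}, C. R. Math. 353 (2015), 837--841.

\bibitem{OW} T. Oh, Y. Wang, \emph{Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces}, J. Differential Equations 269 (2020).

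\bibitem{Tak} H. Takaoka, \emph{Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity}, Adv. Differential Equations 4 (1999), 561--580.

\bibitem{WZ} Y. Wang, Y. Zine, \emph{Norm inflation for the derivative nonlinear Schr\"odinger equation}, arXiv:2206.08719.

\end{thebibliography}
\end{document}
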